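# A short Wronskian proof of Sun's theorem on Snevily's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short self-contained proof of Z.-W. Sun's counting version of Snevily's conjecture. It rests on two facts: a nonzero sum of $N$ exponentials cannot vanish to order $N$, and monomials of distinct degrees have nonzero Wronskian. The same argument gives Sun's restricted sumset theorems over arbitrary fields. We also determine the optimal bound in the second part of his theorem.

## 1. Introduction

Throughout, $i$ and $j$ run over $0,\dots,n-1$, and $\sigma$ runs over the permutations of these indices. Put
$$K=(k-1)n-m\binom n2,\qquad L=(k-1)n-(m+1)\binom n2 .$$
If $k>m(n-1)$, then $L\ge (m-1)\binom n2$.

**Theorem 1** (Sun [9, Theorem 1.1]). *Let $G$ be an abelian group whose finite subgroups are cyclic. Let $n\ge2$, $m\ge1$ and $k>m(n-1)$. Let $A_0,\dots,A_{n-1}$ be $k$-subsets of $G$, and let $b_0,\dots,b_{n-1}\in G$. Consider tuples $a\in A_0\times\dots\times A_{n-1}$.*

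*(i) If the $b_j$ are distinct, then more than $K$ multisets $\{a_0,\dots,a_{n-1}\}$ arise from tuples for which the $ma_j+b_j$ are distinct.*

*(ii) Suppose that the $b_j$ have finite orders, with least common multiple $q$, and that one of the following holds:*

- *(α) the $b_j$ are distinct and $q$ is odd;*
- *(β) $n!$ is not a sum of prime divisors of $q$, with repetitions allowed.*

*Let $(u,v)$ be $(m,1)$ or $(1,m)$. Then more than $L$ sets $\{a_0,\dots,a_{n-1}\}$ arise from tuples for which the $ua_j+b_j$ are distinct and the $va_j$ are distinct.*

### Previous work

The case $m=1$, $k=n$ contains Snevily's conjecture for cyclic groups of odd order. This was proved by Alon [2] for prime order, and in general by Dasgupta, Károlyi, Serra and Szegedy [6]. Arsovski [4] proved Snevily's conjecture for all abelian groups of odd order, and Hao and Ning [7] recently proved the companion conjecture of [6]. These are existence theorems for a single set $A$ and do not give Theorem 1.

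Sun's proof applies the Combinatorial Nullstellensatz [1] through a lemma of Alon, Nathanson and Ruzsa [3]. Its main work is the evaluation of three coefficients of polynomials in $n$ variables. Sun and Yeh [11, §2] shortened these evaluations by a falling-factorial transform. Inserting their lemmas into Sun's argument gives the simplest earlier proof I know. The later paper [10] builds on the original coefficient identities.

### What is new

Section 2 is a complete proof of Theorem 1. It replaces the three main components of the earlier proofs as follows.

| Earlier proofs | This proof |
|---|---|
| The Nullstellensatz and the lemma of [3] | A Vandermonde matrix is invertible |
| Multinomial expansion and a general coefficient theorem ([9, Theorem 2.1] or [11, Lemma 2.1, Theorem 2.1]) | Keep the first Taylor term of each entry of a determinant |
| A further identity for the case $(u,v)=(1,m)$ ([9, Theorem 2.2] or [11, Corollary 2.1(ii)]) | Transpose a matrix |

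The leading Taylor coefficients below are, up to normalization, the numbers that Sun computes. Here they can be read off directly.

Some ingredients are known. The reduction to $\mathbb C^*$ and the permanent lemma come from [6, 8, 9], and I include their proofs. Weights obtained from a Vandermonde system were used for sums of two sets by Das [5] and Yang [14]. Petrov [13] gives a related group-ring proof of the Cauchy–Davenport theorem.

Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers Sun's Theorems 1.2–1.4 in every characteristic. Section 4 proves the following sharpening, which to my knowledge is new.

**Theorem 2.** *Write $k=cm+d$ with $0\le d<m$. The number of sets in Theorem 1(ii) is at least*
$$N=\binom cn m^n+d\binom c{n-1}m^{n-1}.$$
*This is best possible for all admissible $k,m,n$ and both choices of $(u,v)$.*

For $m=1$ this replaces Sun's bound $n(k-n)+1$ by $\binom kn$. For $m=2$ and $k=2n-1$ it replaces $\binom n2+1$ by $2^{n-1}$.

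## 2. Proof of Theorem 1

The $A_j$ and $b_j$ generate a group isomorphic to $\mathbb Z/e\mathbb Z\times\mathbb Z^r$. Embed it in $\mathbb C^*$ by sending its generators to a primitive $e$th root of unity and $r$ distinct primes. The group element $ua_j+b_j$ becomes $b_ja_j^u$.

Let $s(a)=a_0+\dots+a_{n-1}$, the sum being taken in $\mathbb C$. Tuples with different sums give different multisets, so it suffices to count values of $s(a)$. Write
$$V(x)=\det(x_j^{\,i})=\prod_{i<j}(x_j-x_i),\qquad B=(b_j^{\,i}),\qquad D=\frac d{dt}.$$
Products and powers of tuples are taken coordinatewise.

### Exponential sums

Let $A\subset\mathbb C$ be finite, and let $f(t)=\sum_{z\in A}w(z)e^{zt}$. A Vandermonde matrix is invertible, so the values $D^rf(0)=\sum_z w(z)z^r$ for $0\le r<|A|$ can be prescribed arbitrarily, and they determine $w$. In particular:

$(*)$ *If $f$ has a zero of exact order $\ell\ge0$ at $t=0$, then $|A|>\ell$.*

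Put $h=t^{k-1}/(k-1)!$. By the same observation, we can choose weights $w_j$ with
$$g_j(t):=\sum_{z\in A_j}w_j(z)e^{zt}=h+O(t^k).$$
Let $w(a)=\prod_jw_j(a_j)$. For every $r\ge0$ we have $D^rg_j=D^rh+O(t^{k-r})$, and $D^rh$ is a constant multiple, possibly zero, of $t^{k-1-r}$. Hence
$$\prod_jD^{r_j}g_j=\prod_jD^{r_j}h+O\big(t^{\,n(k-1)-\sum r_j+1}\big).\tag{1}$$
Since $k>m(n-1)$, the functions $D^{mj}h=t^{\lambda_j}/\lambda_j!$ are nonzero monomials of distinct degrees $\lambda_j=k-1-mj$.

### Part (i)

Multilinearity in the columns, followed by (1), gives
$$\sum_a w(a)V(ba^m)e^{s(a)t}=\det\big(b_j^{\,i}D^{mi}g_j\big)=V(b)\prod_iD^{mi}h+O(t^{K+1}).\tag{2}$$
The main term is a nonzero multiple of $t^K$. By $(*)$, the tuples with $V(ba^m)\ne0$ have more than $K$ different sums. This proves (i).

### Part (ii)

Write $b^\sigma=\prod_jb_j^{\sigma(j)}$, so that $\operatorname{per}B=\sum_\sigma b^\sigma$. Expand $V(ba^u)$ over permutations and use multilinearity on $V(a^v)$:
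$$\begin{aligned}\sum_a w(a)V(ba^u)V(a^v)e^{s(a)t}&=\sum_\sigma\operatorname{sgn}(\sigma)\,b^\sigma\det\big(D^{u\sigma(j)+vi}g_j\big)\\&=\operatorname{per}B\cdot\det\big(D^{uj+vi}h\big)+O(t^{L+1}).\end{aligned}\tag{3}$$
For the second equality, replace every $g_j$ by $h$, using (1). Then $\sigma$ merely permutes the columns, which cancels its sign.

The two choices of $(u,v)$ give transposed matrices $(D^{uj+vi}h)$. So in both cases the last determinant is the Wronskian of the monomials $t^{\lambda_j}/\lambda_j!$, namely
$$\det\Big(D^i\frac{t^{\lambda_j}}{\lambda_j!}\Big)=\frac{V(\lambda)}{\prod_j\lambda_j!}\;t^{\sum\lambda_j-\binom n2}.\tag{4}$$
This formula holds because $D^it^y=y(y-1)\cdots(y-i+1)\,t^{y-i}$, and the coefficient is monic of degree $i$ in $y$.

The right side of (4) is a nonzero multiple of $t^L$. If $\operatorname{per}B\ne0$, then $(*)$ shows that the tuples with $V(ba^u)V(a^v)\ne0$ have more than $L$ different sums. The following lemma therefore completes the proof.

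**Lemma.** *If the $b_j$ are complex $q$th roots of unity satisfying (α) or (β), then $\operatorname{per}B\ne0$.*

*Proof.* Let $\zeta$ be a primitive $q$th root of unity.

(α) Work modulo a maximal ideal of $\mathbb Z[\zeta]$ containing $2$. As $q$ is odd, $X^q-1$ has no repeated roots there, so the $b_j$ remain distinct. Thus $\operatorname{per}B\equiv\det B=V(b)\not\equiv0$.

(β) Let $p_r$ and $e_r$ be the power sums and elementary symmetric functions of the $n!$ roots of unity $b^\sigma$. Suppose that $p_1=\operatorname{per}B=0$. The automorphism $\zeta\mapsto\zeta^r$ gives $p_r=0$ whenever $\gcd(r,q)=1$. Newton's identity reads
$$\ell e_\ell=\sum_{r=1}^{\ell}(-1)^{r-1}p_re_{\ell-r}.$$
So if $\ell>0$ and $e_\ell\ne0$, then $e_{\ell-r}\ne0$ for some positive multiple $r$ of a prime divisor of $q$. By induction, $\ell$ is a sum of prime divisors of $q$. But $e_{n!}=\prod_\sigma b^\sigma\ne0$, contradicting (β). ∎

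Case (α) is due to [6]. Case (β) follows Sun [8, Lemma 9]; see also Lam and Leung [12].

## 3. Sun's sumset theorems

Let $F$ be a field of characteristic $p$, with $p=\infty$ in characteristic zero. Let $A_j\subset F$ and $b_j\in F$, and allow $n=1$. Unless stated otherwise, $|A_j|=k>m(n-1)$. For a polynomial $P$, put
$$S(P)=\{s(a):a_j\in A_j,\ P(a)\ne0\}.$$

We use Hurwitz series. These are formal series over $F$ in symbols $t^{[r]}$, which stand for $t^r/r!$ and are zero for $r<0$, with
$$t^{[r]}t^{[\ell]}=\binom{r+\ell}{r}t^{[r+\ell]},\qquad Dt^{[r]}=t^{[r-1]},\qquad e^{zt}=\sum_{r\ge0} z^rt^{[r]}.$$
The rules $e^{yt}e^{zt}=e^{(y+z)t}$ and $De^{zt}=ze^{zt}$ still hold. So $(*)$ and (1)–(3) hold with the same proofs, taking $h=t^{[k-1]}$.

The main terms of (2) and (3) are
$$V(b)\,\frac{K!}{\prod_j\lambda_j!}\,t^{[K]}\qquad\text{and}\qquad\operatorname{per}B\cdot\nu(\lambda)\,t^{[L]},\quad\text{where }\ \nu(\lambda)=\frac{L!\,V(\lambda)}{\prod_j\lambda_j!}.$$
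Indeed, the multiplication rule has integer coefficients, so both fractions are integers and can be computed over $\mathbb Q$.

The first fraction divides $K!$. The second divides $L!$, because $V(\lambda)$ divides $\prod_j\lambda_j!$: for fixed $j$, the positive differences $\lambda_j-\lambda_i$ are distinct elements of $\{1,\dots,\lambda_j\}$.

Finally, a monomial $\prod x_j^{r_j}$ of $P$ contributes a multiple of $\prod D^{r_j}g_j$ to $\sum_aw(a)P(a)e^{s(a)t}$. By (1), terms of lower degree in $P$ affect only the error terms. Thus $(*)$ gives the following.

**Proposition.**

*(a) If $P$ has top-degree part $V(bx^m)$, the $b_j$ are distinct and $p>K$, then $|S(P)|>K$.*

*(b) If $P$ has top-degree part $V(bx^u)V(x^v)$, $\operatorname{per}B\ne0$ and $p>L$, then $|S(P)|>L$.*

Now let $\varphi_j\in F[X]$ have degree $m$, and put $\Phi=\prod_{i<j}(\varphi_j(x_j)-\varphi_i(x_i))$.

**Theorem 1.2 of [9].** Let $b_j$ be the leading coefficient of $\varphi_j$. The three parts of that theorem are (a) for $P=\Phi$, (b) for $P=\Phi V$, and case (β) of the Lemma.

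**Theorem 1.4 of [9].** Here the $\varphi_j$ are monic and $P=\Phi\prod_{i<j}(b_jx_j-b_ix_i+c_{ij})$, with $c_{ij}\in F$. Part (i) is (b), and part (iii) is (b) combined with the Lemma.

Part (ii) asserts that $|S(P)|>n$ when $p=2$, $m=1$, $k=n+1$ and the $b_j$ are distinct. In that case $L=n$ and $\lambda=(n,\dots,1)$, so $\nu(\lambda)=\pm1$. Also $\operatorname{per}B=V(b)\ne0$, so $(*)$ applies.

**Theorem 1.3(i) of [9].** Let the $\varphi_j$ be monic and let $T=S(\Phi V)$. Suppose the sizes $k_j=|A_j|$ are positive and nondecreasing, with $k_{n-1}-k_0<m$ and $k_{n-1}>m(n-1)$. Put $L=\sum_j(k_j-1)-(m+1)\binom n2$. The assertion is that $L\ge0$, and that $|T|>L$ if $p>n!\,L!$.

Choose $g_j=t^{[k_j-1]}+O(t^{k_j})$, and use the first line of (3) with all $b_j=1$ and $(u,v)=(m,1)$. By (4), the main term is
$$\sum_\sigma\operatorname{sgn}(\sigma)\,\nu(\lambda^\sigma)\,t^{[L]},\qquad\lambda_j^\sigma=k_j-1-m\sigma(j),$$
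where we omit any $\sigma$ for which some $\lambda_j^\sigma<0$.

Since $|k_i-k_j|<m$, the $\lambda_j^\sigma$ are distinct and ordered oppositely to the $\sigma(j)$. So every summand has sign $(-1)^{\binom n2}$. The identity permutation occurs, which also shows that $L\ge0$. The coefficient is therefore a nonzero integer of absolute value at most $n!\,L!$, and $(*)$ applies.

**Theorem 1.3(ii) of [9].** Suppose now that all $k_j=k$, and assume only $p>L$. The assertion is that $|T|\ge L$, with equality only if $m=1$ and $k=n\ge p$, or if $p=m=n=2$ and $k=3$.

Here $\operatorname{per}B=n!$, so (b) settles the case $p>n$. Otherwise
$$n>L=n\big(k-1-m(n-1)\big)+(m-1)\binom n2,$$
which leaves only the two listed cases. In the first, $L=0$.

In the second, $L=1$, so we need $T\ne\varnothing$. The quadratic $\varphi_0$ takes different values at some $y,y'\in A_0$. Choose $z\in A_1\setminus\{y,y'\}$. One of $\varphi_0(y),\varphi_0(y')$ differs from $\varphi_1(z)$, so $y+z$ or $y'+z$ lies in $T$.

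## 4. Proof of Theorem 2

Return to the setting of Section 2. Note that $N$ counts the $n$-subsets of a $k$-set that meet each block at most once, when there are $c$ blocks of size $m$ and one of size $d$.

**Sharpness.** Take $G=\mathbb C^*$. Let every $A_j$ be the same set, consisting of $c$ cosets of the group of $m$th roots of unity and $d$ points of another coset. Take all $b_j=1$, so that (β) holds with $q=1$. For either choice of $(u,v)$, exactly $N$ sets arise.

**Two observations.** Let $\langle P\rangle$ be the coefficient of $(x_0\cdots x_{n-1})^{k-1}$ in $P$. The sum $\sum_zw_j(z)z^r$ is $0$ for $r<k-1$ and $1$ for $r=k-1$. Checking monomials gives the standard coefficient form of the Nullstellensatz:
$$\langle P\rangle=\sum_aw(a)P(a)\qquad\text{if }\deg P\le n(k-1).\tag{5}$$

Permuting the variables preserves $\langle P\rangle$. So for an alternating polynomial $R$, expanding $V(bx^u)$ gives $\langle V(bx^u)R\rangle=\operatorname{per}B\cdot\langle R\prod_jx_j^{uj}\rangle$, as in [11, Theorem 2.1]. Comparing with the case where all $b_j=1$, we get
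$$\langle V(bx^u)R\rangle=\frac{\operatorname{per}B}{n!}\,\langle V(x^u)R\rangle.\tag{6}$$

Let $\Omega$ be the family of sets being counted. Let $Z\subset\mathbb C^n$ consist of all $n!\,|\Omega|$ orderings of its members.

**Claim.** *If a nonzero polynomial $Q$ vanishes on $Z$ and has top-degree part $Q^*$, then every monomial of $V(x^m)Q^*$ has some exponent at least $k$.*

Otherwise there is a monomial $x^\alpha$ such that $P=V(x^m)x^\alpha Q$ has degree $n(k-1)$ and $\langle P\rangle\ne0$. Write
$$\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma(x^\alpha Q)=V(x)U(x),$$
where $\sigma$ acts by permuting the variables. Then $U$ is a symmetric polynomial. It vanishes on $Z$, since $Z$ is invariant under permutations and $V$ has no zero on $Z$.

Hence $V(bx^u)V(x^v)U$ vanishes on $A_0\times\dots\times A_{n-1}$, and its degree is at most $n(k-1)$. By (5) and (6),
$$0=\langle V(bx^u)V(x^v)U\rangle=\frac{\operatorname{per}B}{n!}\langle V(x^m)V(x)U\rangle=\operatorname{per}B\cdot\langle P\rangle.$$
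The last step uses $V(x^m)V(x)U=\sum_\sigma\sigma(P)$. This contradicts the Lemma and proves the Claim.

**Counting monomials.** Fix $\varepsilon\in\{0,\dots,m-1\}^n$. Let $c_j$ be the number of integers in $[0,k)$ congruent to $\varepsilon_j$ modulo $m$, so that $c_j\ge n-1$. Choose a permutation $\pi$ with $\pi(i)<\pi(j)$ whenever $c_i<c_j$. Let $M_\varepsilon$ be the set of monomials
$$\prod_jx_j^{\varepsilon_j+my_j},\qquad0\le y_j<c_j-\pi(j).$$

Its size is $\prod_j(c_j-\pi(j))$. This is also the number of tuples of distinct integers $z_j\in[0,c_j)$, as one sees by choosing the $z_j$ in increasing order of $\pi(j)$. Put $\gamma_j=\varepsilon_j+mz_j$ and sum over $\varepsilon$. Then $\sum_\varepsilon|M_\varepsilon|$ counts the integer tuples $\gamma\in[0,k)^n$ with distinct $\lfloor\gamma_j/m\rfloor$, so it equals $n!\,N$.

Suppose that $|\Omega|<N$. Then some nonzero linear combination $Q$ of these monomials vanishes on $Z$. Choose $\varepsilon$ such that the part $Q^*_\varepsilon$ of $Q^*$ supported on $M_\varepsilon$ is nonzero.

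Order monomials lexicographically, giving priority to variables with larger $\pi(j)$. The leading monomial of $V(x^m)$ is $\prod_jx_j^{m\pi(j)}$. So the leading monomial of $V(x^m)Q^*_\varepsilon$ has exponents
$$\varepsilon_j+m\big(y_j+\pi(j)\big)<k.$$
The other parts of $Q^*$ cannot cancel it, because multiplication by $V(x^m)$ preserves exponents modulo $m$. This contradicts the Claim, so $|\Omega|\ge N$. ∎
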